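# The Supersonic d'Alembert Paradox and Lower Bounds for the Sonic Boom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady supersonic flow of an ideal gas past a compact three-dimensional body and prove a dichotomy for weak solutions of the Euler equations. Either the flow equals the free stream outside a bounded set, or its leading shock reaches infinity and has strength at least a constant times (distance)$^{-3/4}$ along a sequence of points. This is the rate predicted by Landau and Whitham. In particular, every shock-free flow has zero drag and zero lift. We also prove that a lifting body has such a shock beneath it whenever the shock strength tends to zero, and we bound the strength from below in terms of the force and the size of the body. Bodies that are star-shaped about a streamwise axis never admit shock-free flow, while at every supersonic Mach number some ring-shaped bodies do. The lower bounds require no smallness, symmetry, or irrotationality.

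**Keywords:** d'Alembert's paradox; Mach cone; sonic boom; steady supersonic flow; weak solutions

**Mathematics Subject Classification:** 35Q31; Secondary: 35L67, 76J20, 76L05.

## 1. Introduction

Can a body move through an inviscid gas at constant supersonic speed without producing a shock? Can it do so while carrying lift? If not, how weak can the distant shock be made? Aerodynamicists answered these questions long ago within linearized and weakly nonlinear approximations. To our knowledge, they have remained open for the three-dimensional Euler equations themselves. Our answers are as follows.

**Theorem 1.1 (Main theorem, informal version).** *Consider a steady flow of an ideal gas past a compact body, uniform and supersonic upstream, to which no energy is added. Exactly one of the following occurs.*

1. *The flow is uniform outside a bounded set, and the force on the body vanishes.*
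2. *The leading shock extends to infinity, and its strength is not $o(|z|^{-3/4})$ as the position $z$ tends to infinity.*

*The first alternative is impossible for a body of revolution without a duct, however slender or sharp. It occurs for suitable ring-shaped bodies at every Mach number above one.*

Precise statements are given in Theorems 1.2–1.5. We point out four features.

- The flows are merely bounded and measurable. They may contain strong shocks, subsonic regions, vortex sheets, vacuum, and wakes that do not decay.
- No far-field expansion is assumed. The exponent $3/4$ is derived from the conservation laws.
- Apart from conserving mass, the flow is unrestricted inside a ball containing the body.
- The dichotomy gives d'Alembert's paradox for every shock-free supersonic flow, and such flows exist.

**Remark 1.1 (What is not proved).** We do not construct flows with shocks, and we do not prove a matching upper bound for the shock strength. The lower bound holds along a sequence of points. Hypothesis (A3) below excludes heated exhaust.

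### 1.1. The Equations

Write $z=(x,y)\in\mathbb R\times\mathbb R^2$, and split vectors accordingly as $u=(u_1,u')$. The steady balances of mass and momentum are
$$\operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\rho u\otimes u+p\,\mathrm{Id})=0. \tag{1.1}$$
Fix an adiabatic exponent $\gamma>1$ and a Mach number $M>1$. In units where its sound speed is one, the free stream is
$$\rho_0=1,\qquad u_0=M\mathbf e_1,\qquad p_0=1/\gamma .$$
Let $B_L=\{|z|\le L\}$. A *cutoff* is a function $\psi\in C_c^\infty(\mathbb R^3)$ equal to $1$ near $B_L$.

**Definition 1.1 (Admissible flows).** An *admissible flow outside $B_L$* is a bounded measurable triple $(\rho,u,p)$ on $\{|z|>L\}$, with $\rho\ge0$, having the following properties.

- **(A1)** Equations (1.1) hold in distributions, and $\int\rho u\cdot\nabla\psi\,dz=0$ for every cutoff $\psi$.
- **(A2)** The flow equals the free stream in some half-space $\{x<x_0\}$.
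- **(A3)** Almost everywhere,
$$p\ge\frac{\rho^\gamma}{\gamma},\qquad \frac12\rho|u|^2+\frac{\gamma p}{\gamma-1}\le\Big(\frac{M^2}2+\frac1{\gamma-1}\Big)\rho .$$

Where $\rho=0$, we set $u=u_0$.

Condition (A3) says that the entropy is at least, and the Bernoulli function at most, its upstream value. It holds for piecewise smooth entropy solutions of the full Euler system in which all the gas comes from upstream. Indeed, along a streamline the Bernoulli function is constant and the entropy is nondecreasing. It also holds for such solutions of the isentropic system, whose shocks decrease the Bernoulli function.

**Definition 1.2 (Force, front, and strength).** The *force* on the body is
$$F=\int(\rho u\otimes u+p\,\mathrm{Id})\nabla\psi\,dz,$$
where $\psi$ is any cutoff. Its components are the drag $F_1$ and the lift $F'$.

The *disturbed region* $\mathcal D\subset\{|z|>L\}$ is the essential support of $(\rho-1,u-u_0,p-p_0)$. The flow is *silent* if $\mathcal D$ is bounded.

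A point $z\in\mathcal D$ is a *front point with unit normal $n$* if $u_0\cdot n>1$ and there is a smooth function $\Phi$ such that $\Phi|_{\mathcal D}$ has a local minimum at $z$ and $\nabla\Phi(z)$ is a positive multiple of $n$. The set of front points is $\mathcal F$. The *strength* at $z$ is
$$j(z)=\lim_{\delta\downarrow0}\ \operatorname*{ess\,sup}_{|\tilde z-z|<\delta}|u(\tilde z)-u_0|.$$

Thus $\mathcal F$ consists of points where the free stream enters $\mathcal D$ with supersonic normal velocity. At a regular point of a bow shock, $j$ is the velocity jump, and the Rankine–Hugoniot conditions give the pressure jump $(u_0\cdot n)j\ge j$.

Two of our theorems also refer to the wall itself.

**Definition 1.3 (Flow past a solid body).** Let $K\subset B_L$ be a compact set of positive volume and finite perimeter, with reduced boundary $\partial^*K$ and outer normal $\nu$. A *flow past $K$* is a bounded measurable triple on $\mathbb R^3\setminus K$ with $\rho\ge0$ that satisfies (A2), (A3), and the weak slip conditions
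$$\int_{\mathbb R^3\setminus K}\rho u\cdot\nabla\psi=0,\qquad \int_{\mathbb R^3\setminus K}(\rho u\otimes u+p\,\mathrm{Id}):\nabla X=-\int_{\partial^*K}p_K\,X\cdot\nu. \tag{1.2}$$
Here $\psi$ and $X$ range over the compactly supported smooth functions and vector fields on $\mathbb R^3$, and $p_K\ge0$ is an integrable wall pressure.

Every flow past $K$ is admissible outside $B_L$.

### 1.2. Further Context

#### 1.2.1. Earlier work on flow past a body

For subsonic potential flow in three dimensions, d'Alembert's paradox was proved by Finn and Gilbarg [12]. The physical argument that supersonic bodies generate shocks appears in [21, §122]. Landau [20] and Whitham [28] formally derived the decay rate $|z|^{-3/4}$.

Busemann's biplane [2] and Ferrari's ducted body of revolution [11] have no wave drag in linearized theory. Within the approximate theory, Busemann [3] observed that the boom due to lift cannot be removed, and Jones [16] obtained a lower bound in terms of lift and length. See [15] for a survey. Theorem 1.3 establishes Jones's scaling law for the exact equations, without an optimal constant. Theorem 1.5 is a rigorous nonlinear realization of the ducted body.

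Global flows with an attached shock have been constructed past perturbed infinite cones [4, 22]. Angelopoulos [1] proved that a shock or a sonic line forms for a class of planar potential flows past an airfoil. Ding, Xin, and Yin [9] proved shock formation for three-dimensional steady potential flow with short pulse data. Our lower bounds apply to every compact body and every admissible weak solution.

#### 1.2.2. Related time-dependent problems

Sideris [25] proved breakdown for the three-dimensional Euler equations under a sign condition, using integrals over planes and the convexity of the pressure. He recently extended this to weak solutions that propagate at the classical speed [26]. These works are the closest in method to ours. For the steady problem, we combine the convexity with Bernoulli's law, and no sign condition is needed.

In the irrotational setting, Klainerman, Wang, Yang, and Yu [18] proved shock formation for all small nontrivial compactly supported data, building on [5, 6]. Ginsberg and Rodnianski [13] established Landau's decay law near a model two-shock solution.

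### 1.3. Main Theorems and Ideas of the Proofs

Put $r=|y|$ and $\hat y=y/r$. By convention, a limit as $|z|\to\infty$ along a bounded set is zero, as is a supremum over the empty set.

**Theorem 1.2 (Silence or a boom).** *An admissible flow is either silent, in which case $F=0$, or satisfies*
$$\limsup_{z\in\mathcal F,\ |z|\to\infty}|z|^{3/4}j(z)>0. \tag{1.3}$$
*In particular, if $u$ is continuous outside some ball, then the flow is silent and $F=0$.*

*Suppose that the flow is not silent and that $j(z)\to0$ as $|z|\to\infty$ in $\mathcal F$. Let $I\subset\mathbb S^1$ be any open arc containing a direction $\omega$ with $F'\cdot\omega\le0$. Then (1.3) remains true when restricted to points with $\hat y\in I$.*

**Theorem 1.3 (A lower bound in terms of the force).** *There is $c=c(M,\gamma)>0$ such that every admissible flow outside $B_L$ satisfies*
$$\sup_{z\in\mathcal F}|z|^{3/4}j(z)\ge c\,|F|^{1/2}L^{-1/4}.$$

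**Theorem 1.4 (Star-shaped bodies are never silent).** *Let $K$ be as in Definition 1.3. Suppose that there are $y_*,b\in\mathbb R^2$ such that*
$$|b|\le\frac{2M}{M^2-1},\qquad (y-y_*-bx)\cdot\nu'\ge0\quad\text{a.e. on }\partial^*K.$$
*Then every flow past $K$ satisfies (1.3).*

The hypothesis expresses that the cross-sections of $K$ are star-shaped about the line $y=y_*+bx$. It allows cusped tips and edges.

**Theorem 1.5 (Silent bodies exist).** *Let $\Omega=\{r<R(\hat y)\}\subset\mathbb R^2$, where $R$ is smooth and positive, and let*
$$\varsigma_*:=M\Big(\frac{\gamma+1}{2+(\gamma-1)M^2}\Big)^{\frac{\gamma+1}{2(\gamma-1)}}<\varsigma<1 .$$
*There is a solid torus $K\subset\mathbb R\times\overline\Omega$, bounded by two smooth faces that meet along two cusped edges, one of whose cross-sections is $\overline\Omega\setminus\sqrt\varsigma\,\Omega$. There is a silent flow past $K$ that is irrotational, isentropic, everywhere supersonic, and smooth up to each face.*

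The constant $\varsigma_*$ is the choking ratio. Condition (A3) implies $\rho|u|\le M/\varsigma_*$, so a duct that swallows the stream tube over $\Omega$ has no cross-section of area less than $\varsigma_*|\Omega|$.

#### 1.3.1. Planes close to Mach planes

Cutting a flow by Mach planes goes back to Hayes's linear theory [14]. We use planes tilted by a small amount $\epsilon$ from a Mach plane. A suitable combination of the mass and lateral momentum fluxes through such a plane has density at least $cE-C\epsilon^2$. Here $E\ge0$ vanishes only at the free stream, and the inequality holds for all states obeying (A3).

The plane cuts a Mach cone in an ellipse of area $O(\epsilon^{-3/2})$. If the disturbance lies in such a cone, the total error is $O(\epsilon^{1/2})$. This forces $E=0$ far from the body.

#### 1.3.2. Reaching the exponent 3/4

A shock of strength $o(|z|^{-3/4})$ advances only $o(|z|^{1/4})$ beyond the Mach cone. Estimating a single plane handles an advance of $o(|z|^{1/5})$. To close the gap, we average over planes with a weight that changes sign. We choose it so that its Abel transform is nonnegative and compactly supported. After averaging over directions, the leading term has the favorable sign and the remainder is summable.

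#### 1.3.3. The construction

We prescribe a decreasing speed on an axis and compute the formal solution to all orders there. We extend this jet by Borel's lemma and obtain the flat remainder from regular Cauchy problems. This is the scheme used for characteristic data by Rendall [24], and for the compressible Euler equations by Speck and Yu [27]. A maximum principle then shows that the streamlines move inward, which leaves room for a solid wall.

### 1.4. Paper Outline

Section 2 derives the flux identities. Section 3 relates the strength of the front to its position. Section 4 constructs the weight, and Section 5 proves the main estimate. Section 6 constructs a shock-free nozzle flow. The theorems are proved in Section 7.

## 2. Notation and Conserved Currents

### 2.1. Notation

Constants $c,C>0$ depend only on $M$ and $\gamma$ unless stated otherwise. Set
$$\beta=\sqrt{M^2-1},\qquad t=x/\beta,\qquad t_+=\max(t,0),\qquad a=2+2/\beta .$$
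The Mach cones about the $x$-axis are $\{r=t+\text{const}\}$. Define
$$w=u-u_0,\qquad \sigma=\rho-1,\qquad P=p-p_0-\sigma,\qquad E=-M\rho w_1-(p-p_0).$$
For $\omega\in\mathbb S^1$ and $0<\epsilon\le1$, let
$$\ell=\ell_{\omega,\epsilon}=y\cdot\omega-(1+\epsilon)t,\qquad \lambda=(1+\epsilon)/\beta.$$
Then $|\ell|<aL$ on $B_L$. Condition (A3) gives $\rho+|u|+p\le C$, so $|F|\le CL^2$.

### 2.2. Pointwise Inequalities

**Lemma 2.1 (Coercivity of $E$).** *With $G=\frac12|w|^2+\frac12M^2w_1^2$, we have*
$$P\ge c\sigma^2,\qquad E\ge\frac12\rho|w|^2+\frac P{\gamma-1},\qquad \rho G\le(1+C|w|)E. \tag{2.1}$$
*In particular, $\mathcal D$ is the essential support of $E$.*

*Proof.* The first inequality in (A3) gives $P\ge(\rho^\gamma-1)/\gamma-(\rho-1)$. This is at least $c\sigma^2$ because $\rho$ is bounded. Expanding $|u|^2=M^2+2Mw_1+|w|^2$ in the second inequality of (A3) gives the lower bound for $E$.

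Since $\rho G\le CE$, it suffices to prove the last inequality when $\rho>0$ and $|w|$ is small. Put $\Theta=\gamma p/\rho$ and $m=-Mw_1-\frac12|w|^2$. By (A3),
$$\rho^{\gamma-1}\le\Theta\le1+(\gamma-1)m.$$
The function $\Theta-\Theta^{-1/(\gamma-1)}$ is increasing, so
$$\frac{p-p_0}\rho\le\frac1\gamma\big(\Theta-\Theta^{-1/(\gamma-1)}\big)\le m-\frac{m^2}2+C|m|^3 .$$
Hence $E/\rho\ge\frac12|w|^2+\frac12m^2-C|m|^3\ge G-C|w|^3$. Now use $\rho|w|^2\le2E$. ∎

### 2.3. Flux Identities

Define the vector fields
$$J_*=-\rho w_1u-(p-p_0)\mathbf e_1=E\mathbf e_1-\rho w_1w,$$
$$J_{\omega,\epsilon}=\rho(w'\cdot\omega)u+(p-p_0)(0,\omega)+\lambda M(\rho u-u_0).$$
Up to constant vectors, these are linear combinations of the fluxes in (1.1). They are therefore divergence free, and they vanish outside $\mathcal D$.

Suppose that $\psi$ is smooth, that it equals a constant $\psi_B$ near $B_L$, and that $\mathcal D\cap\operatorname{supp}\psi$ is bounded. Truncating $\psi$ away from this set and using (A1) and the definition of $F$, we obtain
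$$\int J_*\cdot\nabla\psi=-\psi_BF_1,\qquad \int J_{\omega,\epsilon}\cdot\nabla\psi=\psi_B\,F'\cdot\omega. \tag{2.2}$$

**Lemma 2.2 (The flux through tilted planes).** *The function $Q(z,\omega)=J_{\omega,\epsilon}\cdot\nabla\ell$ vanishes outside $\mathcal D$ and satisfies*
$$Q\ge cE-C\epsilon^2,\qquad \|Q(z,\cdot)\|_{C^2(\mathbb S^1)}\le C(E+\epsilon^2). \tag{2.3}$$
*Suppose that $\mathcal D\cap\{\ell\ge s\}$ is bounded for every $s$. If $h\in C^\infty(\mathbb R)$ vanishes near $-\infty$ and on $[-aL,aL]$, then*
$$\int h(\ell)\,Q\,dz=(F'\cdot\omega)\int_{-\infty}^0h(s)\,ds. \tag{2.4}$$

*Proof.* Since $\nabla\ell=(-\lambda,\omega)$, we have
$$Q=\rho(w'\cdot\omega)^2-\lambda\rho w_1(w'\cdot\omega)+(p-p_0)-\lambda^2M^2\sigma-\lambda^2M\rho w_1.$$
Substituting $-M\rho w_1=E+p-p_0$ and $p-p_0=P+\sigma$ gives
$$Q=\rho(w'\cdot\omega)^2-\lambda\rho w_1(w'\cdot\omega)+\lambda^2E+(1+\lambda^2)P-(2\epsilon+\epsilon^2)\sigma .$$
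The sum of the first two terms is at least $-\lambda^2\rho w_1^2/4\ge-\lambda^2E/2$. Thus (2.3) follows from (2.1) and Young's inequality. For (2.4), apply (2.2) to $\psi=\int_{-\infty}^\ell h$. ∎

## 3. The Strength and the Position of the Front

The first lemma is a local version of the relative energy method of Dafermos [8] and DiPerna [10]. For a unit vector $n$, put $\mu(n)=n_1-|n'|/\beta$. Then $\mu(n)>0$ exactly when $u_0\cdot n>1$.

**Lemma 3.1 (A steep front is strong).** *At a front point $z_0$ with normal $n$, we have $j(z_0)\ge c\mu(n)$.*

*Proof.* Observe that
$$G-w_1^2=\tfrac12(\beta^2w_1^2+|w'|^2)\ge\max\{\beta|w_1||w'|,\ cG\}.$$
For any unit vector $n$ with $\mu(n)>0$, it follows that
$$w_1(w\cdot n)\le n_1G-\mu(n)(G-w_1^2)\le(n_1-c\mu(n))G .$$
By Lemma 2.1, there are constants $c_1,C_1>0$ such that
$$J_*\cdot n\ge(c_1\mu(n)-C_1|w|)E.$$

Suppose that $C_1j(z_0)<c_1\mu(n)$. Let $\Phi$ be as in Definition 1.2, and put $\tilde\Phi=\Phi-\Phi(z_0)+|z-z_0|^2$. On a small ball about $z_0$, we have $J_*\cdot\nabla\tilde\Phi\ge c'E$ for some $c'>0$. On the part of $\mathcal D$ in this ball, we have $\tilde\Phi\ge|z-z_0|^2$.

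For small $\eta>0$, test $\operatorname{div}J_*=0$ against $(\eta-\tilde\Phi)_+$, truncated outside the concentric ball of half the radius. The truncation contributes nothing, because $J_*=0$ off $\mathcal D$. We conclude that $E=0$ near $z_0$, which contradicts $z_0\in\mathcal D$. ∎

**Lemma 3.2 (Finding front points).** *Let $\tau\in C^\infty(\mathbb R)$ satisfy $1<\tau'\le2$ and $\tau(0)=aL'$, where $L'\ge L$. If $\mathcal D$ meets $\{y\cdot\omega>\tau(t)\}$, then this set contains a front point $z$ with $|z|>L'$ and $j(z)\ge c(\tau'(t)-1)$.*

*Proof.* For $\varrho>0$, let
$$\Phi=\tau(t)+\sqrt{1+|y-\varrho\omega|^2}-\varrho .$$
Then $\Phi\ge\tau(t)-y\cdot\omega$, which is positive on $B_{L'}$. Also, $\Phi\to\tau(t)-y\cdot\omega$ pointwise as $\varrho\to\infty$. Choose $\varrho$ so that $\Phi$ is negative somewhere on $\mathcal D$.

By (A2), $\Phi$ attains its minimum on $\overline{\mathcal D}$. At a minimum point, $|z|>L'$ and $y\cdot\omega>\tau(t)$. There $\nabla\Phi=(\tau'/\beta,\xi)$ with $|\xi|<1$, so the corresponding unit vector satisfies $\mu(n)\ge c(\tau'-1)>0$. Apply Lemma 3.1. ∎

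For a set $A\subset\mathbb S^1$ and numbers $S,\kappa>0$, consider the condition
$$\mathbf H(A,S,\kappa):\qquad t\ge-S\quad\text{and}\quad y\cdot\omega\le t+S+\kappa t_+^{1/4}\qquad\text{for all }z\in\mathcal D,\ \omega\in A.$$

**Lemma 3.3 (A weak front stays near the Mach cone).**

1. *If $0<\kappa\le cL^{3/4}$ and $j\le\kappa|z|^{-3/4}$ on $\mathcal F$, then $\mathbf H(\mathbb S^1,aL,C\kappa)$ holds.*
2. *Suppose that $j\to0$ at infinity on $\mathcal F$, and that $|z|^{3/4}j\to0$ at infinity on $\mathcal F\cap\{\hat y\in I\}$, where $I$ is open. For every compact $A\subset I$ and every $\kappa>0$, there is $S$ such that $\mathbf H(A,S,\kappa)$ holds.*

*Proof.* For $L'\ge L$ and $0<k\le(L')^{3/4}$, set
$$\tau(t)=aL'+t+k\int_0^t\big((L')^2+s^2\big)^{-3/8}ds. \tag{3.1}$$
Then $1<\tau'\le2$ and $\tau\le aL'+t+4kt_+^{1/4}$. Moreover, $\tau'(t)-1\ge ck|z|^{-3/4}$ whenever $|z|>L'$.

For part 1, take $L'=L$ and let $k$ be a sufficiently large multiple of $\kappa$. Lemma 3.2 gives $y\cdot\omega\le\tau(t)$ on $\mathcal D$ for every $\omega$. Since $r\ge0$, this also gives $t\ge-aL$.

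For part 2, first apply Lemma 3.2 with $\tau=aL'+(1+\eta)t$, where $0<\eta\le1$ and $L'$ is large depending on $\eta$. This shows that $t\to\infty$ and $\limsup r/t\le1$ as $|z|\to\infty$ in $\mathcal D$. Consequently, every sufficiently distant $z\in\mathcal D$ with $y\cdot\omega>t$ for some $\omega\in A$ has $\hat y\in I$.

Now use (3.1) with $k=\kappa/4$ and $L'$ large. A front point supplied by Lemma 3.2 for some $\omega\in A$ would have $\hat y\in I$ and $|z|^{3/4}j\ge ck$, contrary to the hypothesis. The lower bound on $t$ follows from (A2). ∎

## 4. Averages over Planes

For a smooth function $h$ vanishing near $-\infty$, define its Abel transform by
$$\mathcal Ah(q)=\int_0^\infty h(q-s)\,s^{-1/2}\,ds .$$
This operator commutes with differentiation. Since $\int_0^1(s(1-s))^{-1/2}ds=\pi$, it satisfies $\mathcal A\mathcal Ah'=\pi h$.

**Lemma 4.1 (The weight).** *Let $h_0$ be a smooth probability density supported in $[-1,0]$. There is a smooth function $h$ such that:*

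- *$h=h_0$ on $(-\infty,2]$;*
- *$\|h\|_{L^1}\le C$, with $C$ independent of $h_0$;*
- *$g=\mathcal Ah$ is nonnegative, is supported in $[-1,3]$, and has integral at most $4$.*

*Proof.* Fix a smooth function $0\le\zeta\le1$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put $g=\zeta\,\mathcal Ah_0$ and $h=\pi^{-1}\mathcal Ag'$. Then $\mathcal Ah=g$, and $g$ has the stated properties. Also,
$$h-h_0=-\pi^{-1}\mathcal A\big[((1-\zeta)\mathcal Ah_0)'\big].$$
This vanishes on $(-\infty,2]$. It is uniformly bounded on $[2,4]$, because $\mathcal Ah_0$ and its derivative are. Finally, for $s\ge4$,
$$|h(s)|=\frac1{2\pi}\int g(q)(s-q)^{-3/2}dq\le Cs^{-3/2}.\qquad∎$$

**Lemma 4.2 (Averaging over directions).** *Let $h$ be smooth, integrable, and zero on $(-\infty,-1]$. Suppose that $t\ge1$ and $q:=r-(1+\epsilon)t\ge-1$. For $f\in C^2(\mathbb S^1)$,*
$$\Big|\int_{\mathbb S^1}f(\omega)h(\ell)\,d\omega-\sqrt{2/r}\,f(\hat y)\,\mathcal Ah(q)\Big|\le Cr^{-3/2}(q+1)^{1/2}\|f\|_{C^2}\|h\|_{L^1}. \tag{4.1}$$
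*If $h\ge0$ on $(-\infty,q]$, then*
$$\int_{\mathbb S^1}h(\ell)\,d\omega\le2r^{-1/2}\mathcal Ah(q). \tag{4.2}$$

*Proof.* Parametrize $\omega$ by its angle $\theta$ from $\hat y$. Then $\ell=q-s$, where $s=r(1-\cos\theta)$. Only values $s\le q+1\le r$ contribute. Hence
$$\int_{\mathbb S^1}f\,h(\ell)\,d\omega=\int_0^{q+1}h(q-s)\,\frac{f(\theta)+f(-\theta)}{\sqrt{s(2r-s)}}\,ds .$$
This gives (4.2). Since $\theta^2\le Cs/r$, Taylor's theorem gives
$$\frac{f(\theta)+f(-\theta)}{\sqrt{2r-s}}=\sqrt{2/r}\,f(0)+O\big(sr^{-3/2}\|f\|_{C^2}\big),$$
which proves (4.1). ∎

## 5. The Main Estimate

Fix a smooth function $\chi\ge0$ on $\mathbb S^1$ and an angle $0<\alpha\le1$. Let $A_k$ be the set of directions within angle $k\alpha$ of $A_0=\operatorname{supp}\chi$. In this section, constants may also depend on $\alpha$ and $\|\chi\|_{C^2}$.

### 5.1. The Energy on Mach Planes

**Proposition 5.1 (The main estimate).** *There is $\kappa_0>0$ with the following property. Assume that $S\ge2aL$ and $0<\kappa\le\kappa_0S^{3/4}$. Assume that $\mathbf H(A_3,S,\kappa)$ holds, and that $\mathbf H(A_3,S_1,\kappa_1)$ holds for some $S_1,\kappa_1>0$. Then every smooth probability density $h_0$ supported in $[-S,-aL]$ satisfies*
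$$
\begin{aligned}
&c\int_{\{t\le S\}}E\int_{\mathbb S^1}\chi(\omega)\,h_0(y\cdot\omega-t)\,d\omega\,dz-\int_{\mathbb S^1}\chi(\omega)\,F'\cdot\omega\,d\omega\\
&\qquad\le C\big(\kappa_1^2S^{1/2}+\kappa^6S^{-5/2}+\kappa^4S^{-3}|F|\big).
\end{aligned}\tag{5.1}
$$

*Proof.* Under the dilation $z\mapsto z/S$, the numbers $\kappa,\kappa_1$ are divided by $S^{3/4}$ and every term in (5.1) is divided by $S^2$. We may therefore take $S=1$. Assume that $\kappa_0\le1$, and put $d(t)=1+\kappa t_+^{1/4}$.

**Step 1: Sections of the disturbed region.** Let $\omega\in A_2$ and $d(T)\le\Lambda\le T$. If $z\in\mathcal D$ satisfies $t\le T$ and $y\cdot\omega\ge t-\Lambda$, then
$$|y\cdot\omega-t|\le\Lambda,\qquad |y\cdot\omega^\perp|\le C\sqrt{T\Lambda}. \tag{5.2}$$
The first bound is immediate. For the second, apply $\mathbf H(A_3,1,\kappa)$ to the two directions at angle $\theta=\alpha\sqrt{\Lambda/T}$ from $\omega$. This gives
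$$|y\cdot\omega^\perp|\sin\theta\le t+\Lambda-(t-\Lambda)\cos\theta\le\tfrac12T\theta^2+2\Lambda\le3\Lambda .$$
In particular, these points fill a set of volume at most $C(T\Lambda)^{3/2}$.

We record two consequences. First, on $\mathcal D\cap\{\ell_{\omega,\epsilon}\ge s\}$ we have $\epsilon t\le d(t)-s$, which bounds $t$. By (5.2), this set is bounded, uniformly for $\omega\in A_2$. Thus (2.4) is available for these directions.

Second, taking $T=t$ and $\Lambda=d(t)\le2t^{1/4}$ in (5.2) yields a constant $T_0\ge1$ such that
$$z\in\mathcal D,\quad t\ge T_0,\quad y\cdot\omega\ge t-1\text{ for some }\omega\in A_0\quad\Longrightarrow\quad\hat y\in A_1. \tag{5.3}$$
We require $\kappa_0^{-4}\ge T_0$.

**Step 2: A preliminary bound in the far field.** For $R\ge\kappa^{-4}$, let $\Lambda=\kappa R^{1/4}\ge1$ and
$$Z_R=\{z\in\mathcal D:\ R\le t\le2R,\ r\ge t,\ \hat y\in A_1\}.$$
On this set, $0\le r-t\le3\Lambda$, so $|Z_R|\le CR^2\Lambda$. We claim that
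$$\int_{Z_R}E\le C\big(\Lambda^3+|F|\sqrt{R\Lambda}\big). \tag{5.4}$$

Use the tilt $\epsilon_R=\Lambda/R\le\kappa^4$. Choose a smooth function $0\le h_R\le1$, supported in $[-6\Lambda,-3\Lambda]$ and equal to $1$ on $[-5\Lambda,-4\Lambda]$.

If $\omega\in A_2$, $z\in\mathcal D$, and $\ell_{\omega,\epsilon_R}\ge-6\Lambda$, then $t/R\le7+(t_+/R)^{1/4}$. Hence $t\le9R$, and also $y\cdot\omega\ge t-7\Lambda$. Step 1, (2.3), and (2.4) now give
$$\int h_R(\ell_{\omega,\epsilon_R})E\,dz\le C\big(\Lambda|F|+\epsilon_R^2(R\Lambda)^{3/2}\big). \tag{5.5}$$

For $z\in Z_R$, we have $|r-(1+\epsilon_R)t|\le2\Lambda$. Let $\theta$ be the angle from $\hat y$ to $\omega$. Then $h_R(\ell_{\omega,\epsilon_R})=1$ whenever $r(1-\cos\theta)$ lies in a certain subinterval of $[2\Lambda,7\Lambda]$ of length $\Lambda$. For small $\kappa_0$, these directions lie within angle $C\sqrt{\Lambda/R}\le\alpha$ of $\hat y$, and they form a set of measure at least $c\sqrt{\Lambda/R}$. Integrating (5.5) over $A_2$ proves (5.4).

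**Step 3: The averaged identity.** Take $h$ and $g$ from Lemma 4.1, and now let $\epsilon\in(0,1]$ be arbitrary. Since $h=0$ on $[-aL,2]$, identity (2.4) gives
$$\int\mathcal K\,dz=\int_{\mathbb S^1}\chi\,F'\cdot\omega\,d\omega,\qquad \mathcal K(z):=\int_{\mathbb S^1}\chi\,h(\ell)\,Q\,d\omega. \tag{5.6}$$
The function $\mathcal K$ vanishes outside the bounded set
$$\mathcal D_\epsilon=\{z\in\mathcal D:\ \ell_{\omega,\epsilon}\ge-1\text{ for some }\omega\in A_0\}.$$
Put $q=r-(1+\epsilon)t$ and $Z=\mathcal D_\epsilon\cap\{t\ge T_0,\ q>2\}$.

On $\mathcal D_\epsilon\setminus Z$, we have $\ell\le2$ for every $\omega\in A_0$. This is clear if $q\le2$. If $t<T_0$, it follows from $\ell\le d(t)-\epsilon t$, $t\ge-1$, and $\kappa T_0^{1/4}\le1$. Thus $h(\ell)=h_0(\ell)\ge0$, and (2.3) gives
$$\mathcal K\ge(cE-C\epsilon^2)\int_{\mathbb S^1}\chi\,h_0(\ell)\,d\omega\qquad\text{on }\mathcal D_\epsilon\setminus Z. \tag{5.7}$$
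Where $t\ge T_0$, the integral in (5.7) is at most $Cr^{-1/2}g(q)$, by (4.2).

On $Z$, apply (4.1) with $f=\chi Q$. Since $g\ge0$, the bounds (2.3) give
$$\mathcal K\ge-C\epsilon^2r^{-1/2}g(q)-Cr^{-3/2}(q+1)^{1/2}(E+\epsilon^2)\qquad\text{on }Z. \tag{5.8}$$

**Step 4: The negative terms.** By (5.2), the set $\mathcal D_\epsilon\cap\{t<T_0\}$ is bounded independently of $\epsilon$. Its negative contribution to (5.7) therefore tends to zero with $\epsilon$.

On $\mathcal D_\epsilon$, the hypothesis $\mathbf H(A_3,S_1,\kappa_1)$ gives $\epsilon t\le1+S_1+\kappa_1t_+^{1/4}$. Thus
$$t\le T_\epsilon:=\max\big\{2(1+S_1)/\epsilon,\ (2\kappa_1/\epsilon)^{4/3}\big\}.$$
Integrating in polar coordinates and using $\int g\le4$, we find
$$\limsup_{\epsilon\to0}\ \epsilon^2\int_{\mathcal D_\epsilon\cap\{t\ge T_0\}}r^{-1/2}g(q)\,dz\le C\limsup_{\epsilon\to0}\epsilon^2T_\epsilon^{3/2}\le C\kappa_1^2. \tag{5.9}$$

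It remains to bound the last term in (5.8). By (5.3), points of $Z$ have $\hat y\in A_1$. Hence $2<q\le d(t)-\epsilon t$, and so
$$\kappa t^{1/4}>1+\epsilon t\qquad\text{on }Z.$$
It follows that $Z$ lies in $\{t>\kappa^{-4}\}$ and is covered by the sets $Z_R$ with $R=2^m\kappa^{-4}$, $m\ge0$. If $Z\cap Z_R$ is nonempty, then $\epsilon\le2\Lambda/R$, and therefore $\epsilon^2|Z_R|\le C\Lambda^3$. By (5.4),
$$
\begin{aligned}
\int_Zr^{-3/2}(q+1)^{1/2}(E+\epsilon^2)
&\le C\sum_RR^{-3/2}\Lambda^{1/2}\big(\Lambda^3+|F|\sqrt{R\Lambda}\big)\\
&=C\sum_R\big(\kappa^{7/2}R^{-5/8}+\kappa|F|R^{-3/4}\big)\\
&\le C(\kappa^6+\kappa^4|F|).
\end{aligned}\tag{5.10}
$$

Insert (5.7)–(5.10) into (5.6), keeping the positive term only on $\{t\le1\}$, which is disjoint from $Z$. Let $\epsilon\to0$. Fatou's lemma gives (5.1). ∎

### 5.2. Rigidity

**Proposition 5.2 (An advance of $o(t^{1/4})$ forces silence).** *Let $A$ be a closed arc of positive length on which $F'\cdot\omega\le0$. Suppose that for every $\kappa>0$ there is $S$ such that $\mathbf H(A,S,\kappa)$ holds. Then the flow is silent.*

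*Proof.* Choose $\chi\not\equiv0$ and $\alpha$ so that $A_3\subset A$. Fix a smooth probability density $h_0$ with compact support in $(-\infty,-aL)$.

Proposition 5.1 applies with $\kappa=1$, every sufficiently large $S$, and every $\kappa_1>0$. Let $\kappa_1\to0$ and then $S\to\infty$. Since $F'\cdot\omega\le0$ on $A_0$, we obtain
$$\int E\int_{\mathbb S^1}\chi(\omega)\,h_0(y\cdot\omega-t)\,d\omega\,dz=0.$$
As $h_0$ is arbitrary, $y\cdot\omega\ge t-aL$ on $\mathcal D$ whenever $\chi(\omega)>0$.

Choose $\omega_0$ with $\chi(\omega_0)>0$, and let $\omega_\pm$ be its rotations through small angles $\pm\theta$. On $\mathcal D$,
$$t-aL\le\tfrac12\,y\cdot(\omega_++\omega_-)=\cos\theta\ y\cdot\omega_0\le\cos\theta\,\big(t+S+t_+^{1/4}\big).$$
Thus $t$ is bounded on $\mathcal D$. Both $y\cdot\omega_+$ and $y\cdot\omega_-$ are then bounded above and below, so $\mathcal D$ is bounded. ∎

## 6. A Shock-Free Nozzle Flow

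Consider axisymmetric irrotational flow with axial velocity $U$ and radial velocity $V$. Impose equality in (A3), so that the sound speed $c_s$ is given by
$$c_s^2=\rho^{\gamma-1}=1+\tfrac{\gamma-1}2(M^2-U^2-V^2).$$
For $\mathbf U=(U,V)$, equations (1.1) reduce to
$$A^0(\mathbf U)\,\mathbf U_r=A^1(\mathbf U)\,\mathbf U_x-\frac1r\begin{pmatrix}0\\c_s^2V\end{pmatrix}, \tag{6.1}$$
where
$$A^0=\begin{pmatrix}U^2-c_s^2&0\\0&c_s^2-V^2\end{pmatrix},\qquad A^1=\begin{pmatrix}0&U^2-c_s^2\\U^2-c_s^2&2UV\end{pmatrix}.$$
Where $|V|<c_s<U$, this system is symmetric hyperbolic with $r$ as the evolution variable. The sonic speed is
$$U_*=\Big(\frac{2+(\gamma-1)M^2}{\gamma+1}\Big)^{1/2}.$$

Designing a nozzle from its axial speed is classical; see [7]. We need an exact smooth solution whose streamlines are displaced inward.

**Proposition 6.1 (Compression between uniform streams).** *Let $U_*<U_+<M$. For some $r_0>0$, there is a smooth supersonic flow of the above form on $\{r\le r_0\}\subset\mathbb R^3$ such that*
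$$\mathbf U=(M,0)\ \text{ for }x\le-\beta r,\qquad \mathbf U=(U_+,0)\ \text{ for }x\ge2 .$$
*Its stream function $\Psi(x,r)=\int_0^r(\rho U)(x,s)\,s\,ds$ satisfies $\Psi>Mr^2/2$ whenever $r>0$ and $x>-\beta r$.*

*Proof.* Choose a smooth function $U_0(x)$ equal to $M$ for $x\le0$ and to $U_+$ for $x\ge1$, with $U_0'<0$ on $(0,1)$.

**Step 1: The jet on the axis.** Substitute the formal series
$$U=\sum_{k\ge0}U_k(x)r^{2k},\qquad V=\sum_{k\ge0}V_k(x)r^{2k+1}$$
into (6.1). The first equation is $U_r=V_x$, which gives $2kU_k=V_{k-1}'$ for $k\ge1$.

In the coefficient of $r^{2k}$ in the second equation, $V_k$ is multiplied by $(2k+2)c_s^2(U_0,0)>0$. The other terms involve only $U_0,\dots,U_k$, $V_0,\dots,V_{k-1}$, and their derivatives. Each of them contains a factor $V_i$ or an $x$-derivative. Thus all coefficients are determined, and all except $U_0$ are supported in $[0,1]$.

Borel's lemma gives a smooth $\mathbf U^a$ with this Taylor series, with first component even and second component odd in $r$. We may take $\mathbf U^a=(U_0,0)$ for $x\notin[0,1]$. Its error in (6.1) is smooth, is supported in $0\le x\le1$, and vanishes to infinite order at $r=0$.

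**Step 2: The flat remainder.** Writing $\mathbf U=\mathbf U^a+W$ turns (6.1) into
$$A^0(\mathbf U)W_r=A^1(\mathbf U)W_x+r^{-1}B(x,r,W)W+f. \tag{6.2}$$
Here $f$ is minus the error from Step 1. For $r\le r_1$ and $|W|\le\eta$, with $r_1$ and $\eta$ small, $A^0$ is uniformly positive and $B$ is smooth with bounded derivatives.

For small $\delta>0$, solve (6.2) with $W=0$ at $r=\delta$. We use the standard theory of quasilinear symmetric hyperbolic systems [17, 19, 23]. It provides a unique local solution lying in every $H^k(\mathbb R)$, which continues as long as $\|W\|_{W^{1,\infty}}\le\eta$. Under this bound, the usual energy and Moser estimates give
$$\frac d{dr}\|W\|_k\le C_k\big(r^{-1}\|W\|_k+\|f\|_{H^k}\big).$$
Here $\|\cdot\|_k$ is the $H^k$ norm weighted by $A^0$, and $C_k$ is independent of $\delta$. Because $f$ is flat,
$$\|W(r)\|_k\le C_k\int_\delta^r(r/s)^{C_k}\|f(s)\|_{H^k}\,ds\le C_{k,m}r^m\qquad\text{for all }k,m.$$

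The case $k=2$ closes the bootstrap on $[\delta,r_0]$, with $r_0$ independent of $\delta$. Equation (6.2) gives the same bounds for all $r$-derivatives. A subsequence therefore converges, as $\delta\to0$, to a smooth solution that is flat at $r=0$. By the parity of $\mathbf U^a$, the resulting flow is smooth across the axis.

The characteristic speeds at $(M,0)$ are $\pm\beta$. Finite propagation, applied before taking the limit, gives $W=0$ for $x\le-\beta r$ and for $x\ge1+Cr$. After decreasing $r_0$, this proves the assertions about the uniform regions.

**Step 3: A maximum principle.** The matrix $(A^0)^{-1}A^1$ has eigenvalues $\lambda_+>0>\lambda_-$ and eigenvectors $(1,\lambda_\pm)$. On the axis, $\lambda_-=-\lambda_+$. Write
$$-\mathbf U_x=\xi_+(1,\lambda_+)+\xi_-(1,\lambda_-).$$
Then $\xi_\pm(x,0)=-U_0'(x)/2\ge0$.

After multiplication by $(A^0)^{-1}$, the last term of (6.1) is $r^{-1}\big(0,\,-V-V^3/(c_s^2-V^2)\big)$, and $V=O(r)$. Differentiating in $x$ and diagonalizing therefore gives
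$$(\partial_r-\lambda_\pm\partial_x)(\sqrt r\,\xi_\pm)=b_\pm\sqrt r\,\xi_\pm+\Big(\frac1{2r}+\tilde b_\pm\Big)\sqrt r\,\xi_\mp, \tag{6.3}$$
with $b_\pm$ and $\tilde b_\pm$ bounded. Decrease $r_0$ so that the last coefficient is positive.

Let $N$ be the supremum of $r^{-1}\max(0,-\xi_+,-\xi_-)$ over $0<r\le r_0$. It is finite because $\xi_\pm\ge0$ on the axis. Integrating (6.3) along characteristics from the axis gives
$$\sqrt r\,\xi_\pm\ge-e^{Cr}\int_0^r\Big(\frac1{2s}+C\Big)Ns^{3/2}ds\ge-e^{Cr}\Big(\frac13+Cr\Big)Nr^{3/2}.$$
For small $r_0$, this implies $N\le N/2$. Hence $\xi_\pm\ge0$.

Equation (6.3) now shows that $\xi_+>0$ along every $+$ characteristic starting from $0<x<1$. The $+$ characteristic from the origin is the line $x=-\beta r$. Thus, for each $r$, we have $\xi_+>0$ when $x+\beta r$ is small and positive.

**Step 4: The streamlines.** For small $r_0$,
$$(\rho U)_x=\frac\rho{c_s^2}\sum_\pm(U^2-c_s^2+UV\lambda_\pm)\,\xi_\pm\ge c'(\xi_++\xi_-)$$
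with $c'>0$. Therefore $\Psi_x\ge0$, with strict inequality just behind the line $x=-\beta r$. Since $\Psi=Mr^2/2$ on that line, the proposition follows. ∎

## 7. Proofs of the Main Theorems

### 7.1. The Dichotomy

*Proof of Theorem 1.2.* If the flow is silent, choose a cutoff equal to $1$ near $\mathcal D\cup B_L$ in the definition of $F$. This gives $F=0$.

Next, let $I$ be an open arc containing a direction $\omega$ with $F'\cdot\omega\le0$. Suppose that $j\to0$ at infinity on $\mathcal F$ and that $|z|^{3/4}j\to0$ at infinity on $\mathcal F\cap\{\hat y\in I\}$. The arc $I$ contains a closed arc $A$ of positive length on which $F'\cdot\omega\le0$. Lemma 3.3 and Proposition 5.2 show that the flow is silent. This proves the last assertion of the theorem. It also proves the dichotomy, because both suppositions hold for every such $I$ when (1.3) fails.

Finally, a front point is a limit of points outside $\mathcal D$, where $u=u_0$. If $u$ is continuous outside a ball, then $j=0$ at all distant front points, so (1.3) fails. ∎

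### 7.2. The Bound in Terms of the Force

*Proof of Theorem 1.3.* By dilation, we may take $L=1$. Let $\kappa_*=\sup_{\mathcal F}|z|^{3/4}j$. We must show that $|F|\le C\kappa_*^2$. Since $|F|\le C$, we may assume that $\kappa_*$ is smaller than a fixed constant.

For small $\kappa>\kappa_*$, Lemma 3.3 gives $\mathbf H(\mathbb S^1,a,C\kappa)$. Apply Proposition 5.1 with $\alpha=1$ and $S=S_1=12a$, and with $C\kappa$ in the role of both $\kappa$ and $\kappa_1$. Use a fixed density $h_0$ that is positive on $[-8a,-2a]$.

If $F'\ne0$, the choice $\chi=1-\omega\cdot F'/|F'|$ yields
$$\pi|F'|\le C(\kappa^2+\kappa^4|F|). \tag{7.1}$$

Now choose $\chi=1$. On $\mathcal D\cap\{4a\le t\le6a\}$, we have $r\le C$. There the directions with $|y\cdot\omega|\le2a$ form a set of measure at least $c$. Hence (5.1) gives
$$\int_{\{4a\le t\le6a\}}E\le C(\kappa^2+\kappa^4|F|). \tag{7.2}$$
Apply the first identity in (2.2) to a function $\psi(t)$ equal to $1$ for $t\le4a$ and to $0$ for $t\ge6a$. Since $|J_*|\le3E$, the right side of (7.2) also bounds $|F_1|$, up to a constant.

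Combining this with (7.1) and absorbing the term $\kappa^4|F|$ gives $|F|\le C\kappa^2$. Let $\kappa\downarrow\kappa_*$. ∎

### 7.3. Star-Shaped Bodies

*Proof of Theorem 1.4.* By Theorem 1.2, it suffices to exclude a silent flow. Suppose that one exists, and extend it by $\rho=p=0$ in $K$. Then $E=p_0$ and $P=1-p_0>0$ in $K$.

The fluxes differ from their free-stream values only on a bounded set. After subtracting those values, we may use affine test functions in (1.2). The mass equation gives $\int_{\mathbb R^3}(\rho u-u_0)=0$. Since $M(\rho u_1-M)=\beta^2\sigma-E-P$, this means that
$$\int\rho w'=0,\qquad \beta^2\int\sigma=\int(E+P). \tag{7.3}$$
The momentum equation with $X=(0,y-y_*-bx)$ gives
$$\int\big[\rho|w'|^2+2(P+\sigma)-\rho u_1\,b\cdot w'\big]=-\int_{\partial^*K}p_K\,X\cdot\nu\le0 .$$
By (7.3) and the inequality $E\ge\frac12\rho|w|^2$, the left side is at least
$$\int\frac\rho{\beta^2}\big(M^2|w'|^2+w_1^2-\beta^2|b||w_1||w'|\big)+2\int P .$$
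The first integrand is nonnegative because $\beta^2|b|\le2M$. The second term is at least $2(1-p_0)|K|>0$. This is a contradiction. ∎

### 7.4. Silent Bodies

*Proof of Theorem 1.5.* When $V=0$, the mass flux $\rho U$ decreases from $M/\varsigma_*$ to $M$ as $U$ increases from $U_*$ to $M$. Choose $U_+$ at which it equals $M/\varsigma$, and take the flow of Proposition 6.1. By dilation invariance, we may assume that $R<r_0$.

Keep this flow for $x\le3$, and extend it by reflection in the plane $x=3$, with $U$ even and $V$ odd. The reflection preserves (6.1). The extended flow is smooth because it is uniform near that plane.

Since $\Psi_r>0$ for $r>0$, the equation
$$\Psi\big(x,R_1(x,\hat y)\big)=\tfrac12MR(\hat y)^2$$
defines a smooth positive function $R_1$. By Proposition 6.1, we have $R_1<R$ for $|x-3|<3+\beta R(\hat y)$, and $R_1=R$ otherwise. Also, $R_1=\sqrt\varsigma R$ at $x=3$. Thus
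$$K=\big\{|x-3|\le3+\beta R(\hat y),\ \ R_1(x,\hat y)\le r\le R(\hat y)\big\}$$
is a solid torus with the asserted faces, edges, and cross-section.

Use the nozzle flow in $\{r<R_1\}$ and the free stream in the rest of $\mathbb R^3\setminus K$. The two agree near every point outside $K$ where these regions meet, so the resulting flow is smooth.

Both $\Psi$ and $\hat y$ are constant along the streamlines of the nozzle flow, so that flow is tangent to the inner face. The outer face is parallel to the free stream. Hence (1.2) holds, with $p_K$ the trace of the pressure. The flow equals the free stream outside a bounded set, as required. ∎

## References

1. Y. Angelopoulos, *Supersonic flow past an airfoil*, arXiv:2312.17408.
2. A. Busemann, *Aerodynamischer Auftrieb bei Überschallgeschwindigkeit*, Luftfahrtforschung 12 (1935).
3. A. Busemann, *The relation between minimizing drag and noise at supersonic speeds*, Proc. Conference on High-Speed Aeronautics, Polytechnic Institute of Brooklyn, 1955.
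4. S. Chen, Z. Xin, H. Yin, *Global shock waves for the supersonic flow past a perturbed cone*, Comm. Math. Phys. 228 (2002).
5. D. Christodoulou, *The Formation of Shocks in 3-Dimensional Fluids*, EMS, 2007.
6. D. Christodoulou, S. Miao, *Compressible Flow and Euler's Equations*, International Press, 2014.
7. R. Courant, K. O. Friedrichs, *Supersonic Flow and Shock Waves*, Interscience, 1948.
8. C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979).
9. B. Ding, Z. Xin, H. Yin, *Shock formation for 3D steady supersonic flows with general short pulse data*, arXiv:2608.24599.
10. R. J. DiPerna, *Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. 28 (1979).
11. C. Ferrari, *Campi di corrente ipersonora attorno a solidi di rivoluzione*, L'Aerotecnica 17 (1937).
12. R. Finn, D. Gilbarg, *Three-dimensional subsonic flows, and asymptotic estimates for elliptic partial differential equations*, Acta Math. 98 (1957).
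13. D. Ginsberg, I. Rodnianski, *The stability of irrotational shocks and the Landau law of decay*, arXiv:2403.13568.
14. W. D. Hayes, *Linearized Supersonic Flow*, Ph.D. thesis, California Institute of Technology, 1947.
15. W. D. Hayes, *Sonic boom*, Annu. Rev. Fluid Mech. 3 (1971).
16. L. B. Jones, *Lower bounds for sonic bangs*, J. Roy. Aeronaut. Soc. 65 (1961).
17. T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975).
18. S. Klainerman, Q. Wang, S. Yang, P. Yu, *Inevitable shock formation for 3-D compressible Euler flows*, arXiv:2608.09843.
19. S. Klainerman, A. Majda, *Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids*, Comm. Pure Appl. Math. 34 (1981).
20. L. D. Landau, *On shock waves at large distances from the place of their origin*, J. Phys. USSR 9 (1945).
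21. L. D. Landau, E. M. Lifshitz, *Fluid Mechanics*, 2nd ed., Pergamon, 1987.
22. J. Li, I. Witt, H. Yin, *On the global existence and stability of a three-dimensional supersonic conic shock wave*, arXiv:1110.0626.
23. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
24. A. D. Rendall, *Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations*, Proc. Roy. Soc. London A 427 (1990).
25. T. C. Sideris, *Formation of singularities in three-dimensional compressible fluids*, Comm. Math. Phys. 101 (1985).
26. T. C. Sideris, *Lifespan bounds and super-classical propagation for weak solutions of the three-dimensional compressible Euler equations*, arXiv:2607.20290.
27. J. Speck, S. Yu, *The characteristic initial value problem for the 3D compressible Euler equations*, arXiv preprint, November 2026.
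28. G. B. Whitham, *The flow pattern of a supersonic projectile*, Comm. Pure Appl. Math. 5 (1952).
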